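# Optimal Adaptive Group Testing Below Ungar's Cutoff (Pairs Suffice)

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the original group-testing problem, each of $N$ items is defective independently with probability $p=1-q$, and the defectives are to be found with as few adaptive pooled tests as possible. Ungar proved in 1960 that individual testing is optimal when $p\ge p_U=(3-\sqrt5)/2\approx0.382$. We know of no published result that determines the optimum, even to first order in $N$, at any smaller $p$.

We solve the problem on an interval. For $0.2756\le p\le p_U$, the optimal number of tests is $\frac{2-q^2}{1+q}N+O(1)$. It is attained by testing in pairs, which takes constant time per test. The leading term exceeds the entropy bound. It cannot be lowered by allowing a vanishing probability of error, or even $o(N)$ misclassified items. For zero-error algorithms we obtain an exact result: pairwise testing minimizes the expected number of tests among *all* algorithms, for *every* $N$, if and only if $1-1/\sqrt2\le p\le p_U$. Yao and Hwang had proved this within the class of nested algorithms. Our main tool is a charging argument that applies however the pools overlap.

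## I. Introduction

Suppose that each of $N$ items is defective with probability $p$, independently of the others. A test on a pool of items is positive if the pool contains a defective, and negative otherwise. Dorfman [1] observed that pooling can save tests, and Sobel and Groll [2] began the search for the best adaptive procedure. See [3] for a survey.

**Number of tests:** When defectives are sparse, the problem is well understood. For $D=O(N^{1-\delta})$ defectives, Cai, Jahangoshahi, Bakshi and Jaggi [4] gave an adaptive scheme that is order-optimal in both tests and decoding time, even with noise. Without noise, the counting bound gives the correct leading constant [5], [6].

For constant $p$, the entropy bound says that $h(p)N$ tests are necessary, where $h$ is the binary entropy function. Aldridge [7] showed that binary splitting comes within 5% of this bound for all $p\le1/2$. Ungar [8] settled the range $p\ge p_U$, in which pooling is useless. Two distinctions matter in the rest of the literature.

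- *Nested vs. general algorithms:* An algorithm is nested if, whenever it holds a set of unclassified items known to contain a defective, its next pool is a proper subset of that set. Optimal nested algorithms are well understood [2], [9]. In particular, Yao and Hwang [10] showed that *pairwise testing* is the optimal nested algorithm for all $N$ exactly when $1-1/\sqrt2\le p\le p_U$. Nesting is a real restriction, since overlapping pools sometimes do better [11]. A general algorithm can build an arbitrary hypergraph of unresolved positive pools, and a lower bound must handle all of these.

- *Zero-error vs. small-error algorithms:* The results of [8] and [10] concern algorithms that never err. For adaptive algorithms that may err, we know of no converse stronger than the entropy bound. Stronger converses for non-adaptive algorithms appear in [12], [13].

**Decoding complexity:** Pairwise testing works as follows. Test two unclassified items $\{a,b\}$ together. If the outcome is negative, both are good. Otherwise test $a$ alone. If $a$ is good, then $b$ is defective. If $a$ is defective, return $b$ to the unclassified items. A last remaining item is tested alone. Each test needs $O(1)$ operations, so the running time is proportional to the number of tests.

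### A. Our contributions

Let $p_0\approx0.2755$ be the value of $p$ at which $q^4+q=1$, and put
$$R=\min\Big\{1,\ \frac{2-q^2}{1+q}\Big\}.$$
The second term is the smaller one exactly when $p<p_U$.

- ***The optimal number of tests per item:*** For every $p\in[p_0,1)$ it equals $R$. This holds with zero error, with vanishing probability of error, and with $o(N)$ expected mistakes (Theorem 4 and Corollary 5). For example, at $p=1/3$ the answer is $14/15\approx0.933$, whereas $h(1/3)\approx0.918$.

- ***The optimal algorithm for every $N$:*** We remove the word "nested" from the optimality theorem of Yao and Hwang, on its entire interval (Theorem 6).

We do not determine the optimum for $p<p_0$. Some lower limit on $p$ is necessary, because pools of three beat pairs once $q^2+q^3>1$, that is, for $p$ below about $0.2451$ [7], [9].

Section II sketches the ideas. Section III develops the charging argument. Sections IV and V apply it to small-error and zero-error algorithms, and Section VI concludes. The Appendix collects elementary inequalities.

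## II. High-level overview

### A. Sibling charging

Suppose that a pool $\{a,b\}$ tests negative when the defective set is $G$. The algorithm has then cleared two items with one test.

Now run the same algorithm on the *siblings* $G\cup\{a\}$ and $G\cup\{b\}$. Both reach the same test, and both make it positive. Some later test must tell them apart. For one sibling, that later test is positive only because of a defective that has already caused a positive outcome. We charge the saving made on $G$ to this repeated detection.

This alone gives a new proof of Ungar's theorem. Below $p_U$, we need to extract more from the separating test.

- If it contains a second item, making that item defective yields another repeated detection.
- If it is an individual test, then on the other sibling it clears only one item, which is inefficient.

One individual test may separate many pairs of siblings at once. We show that this forces earlier pools to overlap, and that the overlaps pay for the shortfall.

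### B. Small-error group testing

An algorithm that may err can leave siblings unseparated. Each such failure causes a mistake. If many failures cause the same mistake, overlapping pools again pay the difference.

### C. Zero-error group testing

Here the charging argument gives an identity: the expected number of tests is $RN$ plus a sum of non-negative slacks, one for each node of the decision tree. Pairwise testing has slack only when it tests a last leftover item. We show that any departure from it creates at least as much slack.

**Table I: Notation**

| Symbol | Meaning |
|---|---|
| $M$ | the number of tests performed |
| $\mathcal D,\ \hat{\mathcal D}$ | the defective set and its estimate |
| $u,\ z$ | $u=1/q$ and $z=p/q=u-1$ |
| $c,\ \sigma,\ \kappa$ | $c=Ru$, $\ \sigma=u-c$, $\ \kappa=\sigma/(1+u)$ |
| $g(m)$ | $u^m-cm+(m-1)z(1+\sigma)$ |
| $w(H)$ | $\Pr(\mathcal D=H)$ |
| $H+x,\ H-x$ | the set $H$ with item $x$ added or removed |
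| $X_\nu,\ m_\nu$ | the pool at node $\nu$ and its size |
| $n_\nu$ | the probability that $\nu$ is reached and tests negative |

## III. Sibling charging

Throughout this section $p\ge p_0$. By Appendix A,
$$\sigma<\tfrac15,\qquad \sigma/z<0.53,\qquad g(1)=\sigma,\qquad g(m)\ge0\ \text{ for all } m\ge1.\tag{1}$$

By conditioning on its coins, we may assume that the algorithm is a deterministic decision tree. Its internal nodes carry pools and its leaves carry estimates. We delete from each pool the items that lie in earlier negative pools, and we omit every test whose outcome is already determined. This changes no output, adds no test, and makes the tree finite.

A *configuration* is a possible defective set. It reaches a node exactly when it avoids the earlier negative pools and meets the earlier positive ones. This gives:

> **Monotonicity.** If $H$ reaches $\nu$ and $x$ lies in no negative pool before $\nu$, then $H+x$ reaches $\nu$. In particular, this holds for every $x\in X_\nu$.

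Note that $w(H+x)=z\,w(H)$ when $x\notin H$.

### A. Visits

A *visit* is a pair $(H,\nu)$ such that $H$ reaches the internal node $\nu$. Its weight is $w(H)$, so the total weight of all visits is $\mathbf E[M]$. A visit is

- *negative* if $H\cap X_\nu=\emptyset$;
- *primary* if $H\setminus X_\nu$ also reaches $\nu$;
- *secondary* if it is not primary.

By monotonicity, the primary visits to $\nu$ are obtained from the negative ones by adding arbitrary subsets of $X_\nu$. Writing $S_\nu$ for the weight of the secondary visits to $\nu$, we get
$$\mathbf E[M]=\sum_\nu\big(u^{m_\nu}n_\nu+S_\nu\big).\tag{2}$$

### B. Records

Fix a negative visit $(G,\tau)$. Its *siblings* are the $m_\tau$ configurations $G+x$ with $x\in X_\tau$. They all reach $\tau$ and test positive there. If their paths end in $\ell$ distinct leaves, the union of these paths branches at $\ell-1$ nodes.

We create $m_\tau-1$ *records* $(G,\tau,\nu,a,b)$, each of weight $z\,w(G)$, as follows.

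- At each branching node $\nu$, choose $a,b\in X_\tau$ such that $G+a$ tests positive at $\nu$ and $G+b$ tests negative. Then $X_\nu$ contains $a$ and avoids $G+b$. The record has type **I** (individual) if $X_\nu=\{a\}$, and type **P** (pooled) otherwise.

- At each leaf $\nu$ reached by siblings, fix one of them, $G+b$. Create a record for every other sibling $G+a$ that reaches $\nu$. It has type **F** (false alarm) if the estimate at $\nu$ contains $a$, and type **U** (undetected) otherwise.

Two uniqueness properties will be used repeatedly.

**(U1)** *For given $G$ and internal node $\nu$, there is at most one record.* Indeed, $\tau$ must be the node at which the path of $G$ leaves the path to $\nu$.

**(U2)** *For given $G$ and $a$, there is at most one record of type I, F or U.* Indeed, $\tau$ must be the node at which the paths of $G$ and $G+a$ diverge. After an individual test of $a$, no other sibling accompanies $G+a$.

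Let $A_P,A_I,A_F,A_U$ be the total weights of the records of each type. Then
$$A_P+A_I+A_F+A_U=z\sum_\nu(m_\nu-1)n_\nu.\tag{3}$$

### C. Stars

Group the records of types I and F according to the pair $(H,a)$, where $H=G+b$. We call each group a *star*.

All records in a star have the same type and the same node $\nu$. For type I, $\nu$ is the unique negative test containing $a$ on the path of $H$. For type F there is no such test, and $\nu$ is the leaf of $H$.

List the records of a star as $(H-b_i,\tau_i,\nu,a,b_i)$ for $1\le i\le k$. By (U2), the $b_i$ are distinct. We have
$$a\in X_{\tau_i},\qquad H\cap X_{\tau_i}=\{b_i\}.$$
So the $\tau_i$ are distinct nodes on the path of $H$, and we number them in the order of that path.

The configuration $H_i=H-b_i+a$ reaches $\nu$ and has weight $w(H)$. For $i<j$, we call $(H_i,\tau_j)$ an *overlap* of the star, with *centre* $a$.

**Lemma 1.** *Every overlap is a secondary visit with exactly two defectives in its pool. A visit occurs as an overlap at most twice. If it occurs twice, both stars have type F.*

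*Proof.* We have $H_i\cap X_{\tau_j}=\{a,b_j\}$. Removing these two items leaves $H-b_i-b_j$, which avoids the earlier positive pool $X_{\tau_i}$. So the visit is secondary.

Now take a visit $(H',\tau')$ with $H'\cap X_{\tau'}=\{x,y\}$. If it is an overlap with centre $x$, then the $i$th record of that star has $(G,a)=(H'-x,x)$. By (U2), this determines the record. Hence the visit occurs at most once with each centre.

Suppose it occurs with both centres. The nodes $\nu_x,\nu_y$ of the two stars lie on the path of $H'$. If they are not both the leaf of $H'$, then they are distinct, and we may assume that $\nu_x$ comes first. Its pool is then $\{x\}$, so every configuration reaching $\nu_y$ contains $x$. But in the star $(H,y)$, the item $x$ is one of the $b_j$, so $H-x+y$ reaches $\nu_y$. This is a contradiction. ∎

### D. Performance Analysis

*a) The charges:* We place charges on visits by four rules.

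1. Each record of type P or I charges the visit $(G+a,\nu)$ its full weight.
2. Each record of type P also chooses an item $e\in X_\nu-a$, and charges $(G+a+e,\nu)$ a fraction $\sigma/z$ of its weight.
3. Each star of type I charges $\sigma w(H)$ to the negative visit $(H,\nu)$. It also charges $\sigma w(H)$ to each overlap $(H_i,\tau_k)$ with $i<k$.
4. Each star of type F charges $w(H)/5$ to each of its $\binom k2$ overlaps.

The charges under Rules 1–3 add up to $(1+\sigma)(A_P+A_I)$. Let $C_F$ be the total under Rule 4.

**Lemma 2.** *The charged visits are of three kinds.*

- *Secondary visits with one defective in the pool. Each is charged at most its weight, and only by Rule 1.*
- *Secondary visits with two defectives in the pool. Each is charged a fraction at most $\sigma/z$ by Rule 2. In addition, it is charged either a fraction at most $\sigma$ by Rule 3, or a fraction at most $2/5$ by Rule 4.*
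- *Negative visits to individual tests. Each is charged a fraction at most $\sigma$, by Rule 3.*

*Proof.* For a record at node $\nu$, the configuration $G$ does not reach $\nu$. So the visits in Rules 1 and 2 are secondary. Each of them determines $G$, by removing $X_\nu$, and hence determines the record by (U1). A negative visit to an individual test determines its star. Lemma 1 covers the overlaps. ∎

*b) The slack:* Define the *slack* of an internal node by
$$s_\nu=g(m_\nu)\,n_\nu+S_\nu-(\text{total charge on visits to }\nu).$$
By (1) and Lemma 2, no secondary visit is charged more than its weight. So $s_\nu$ is the sum of two non-negative terms:

- the uncharged weight of the secondary visits to $\nu$;
- $g(m_\nu)n_\nu$ if $m_\nu\ge2$, or $\sigma$ times the weight of the uncharged negative visits if $m_\nu=1$.

Summing the definition of $s_\nu$ and using (2) and (3) gives our main identity.

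**Lemma 3.** *Every slack is non-negative, and*
$$\mathbf E[M]=c\sum_\nu m_\nu n_\nu+\sum_\nu s_\nu-(1+\sigma)A_U-\big[(1+\sigma)A_F-C_F\big].\tag{4}$$

## IV. Small-error group testing

### A. Overview

The first sum in (4) is the expected number of items cleared by negative tests. For an accurate algorithm it is close to $qN$, and $cq=R$. It remains to bound each loss in (4) by the expected number of mistakes.

### B. Formal Description

**Theorem 4.** *Let $p_0\le p<1$. Every adaptive algorithm, deterministic or randomized, satisfies*
$$\mathbf E[M]\ \ge\ RN-\Big(5+\frac1q\Big)\,\mathbf E\big|\hat{\mathcal D}\,\triangle\,\mathcal D\big|.$$

**Corollary 5.** *Fix $p\in[p_0,1)$.*

1) *The least expected number of tests of a zero-error algorithm lies between $RN$ and $RN+1-R$.*

2) *Any algorithm with $o(N)$ expected mistakes needs $(R-o(1))N$ tests on average. This includes every algorithm with vanishing probability of error.*

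3) *A fixed budget of $(R+o(1))N$ tests suffices for vanishing probability of error, with decoding complexity $O(N)$.*

### C. Performance Analysis

*a) Lower bound:*

*Proof of Theorem 4.* Let $E_+$ and $E_-$ be the expected numbers of false positives and false negatives.

Suppose that $x\notin H$ lies in no negative pool on the path of $H$. By monotonicity, $H$ and $H+x$ reach the same leaf, so $x$ is misclassified in one of them. (The same comparison is used for non-adaptive tests in [13].) Therefore
$$\sum_\nu m_\nu n_\nu\ge qN-E_+-E_-/z.$$

A record of type U exhibits the false negative $a$ in the configuration $G+a$. By (U2), $A_U\le E_-$.

A star $(H,a)$ of type F exhibits the false positive $a$ in the configuration $H$. If it has $k$ records, its contribution to $(1+\sigma)A_F-C_F$ is at most
$$\Big(\frac{6k}5-\frac{k(k-1)}{10}\Big)w(H)=\frac{k(13-k)}{10}\,w(H)\le4.2\,w(H).$$
Hence $(1+\sigma)A_F-C_F\le4.2E_+$.

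Substituting these bounds into (4) gives
$$\mathbf E[M]\ge RN-(c+4.2)E_+-(c/z+1.2)E_-.$$
Finally, $c\le1/q$ and $c/z\le1/p<3.7$. ∎

*b) Number of tests of pairwise testing:* Let $M_N$ be its expected number of tests. A returned item is still defective with probability $p$, independently of the others. So $M_0=0$, $M_1=1$, and
$$M_N=2-q^2+pM_{N-1}+qM_{N-2}\qquad(N\ge2).$$
For $p\le p_U$, the solution is
$$M_N=RN+\lambda_N,\qquad \lambda_N=\kappa\big(1-(-q)^N\big).\tag{5}$$
Here $\lambda_N\le\lambda_1=\sigma q=1-R$.

*Proof of Corollary 5.* The lower bounds follow from Theorem 4. For $p\ge p_U$, individual testing gives the upper bounds. For $p<p_U$, part 1) follows from (5).

Part 3) is known [7], and we recall the reason. The rounds of pairwise testing are independent and identically distributed. On average, a round uses $2-q^2$ tests and classifies $1+q$ items. By the law of large numbers, the algorithm finishes within $(R+o(1))N$ tests with probability tending to one. ∎

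## V. Zero-error group testing

### A. Overview

A zero-error algorithm separates all siblings and clears every good item. So (4) becomes
$$\mathbf E[M]=RN+\sum_\nu s_\nu.\tag{6}$$
In view of (5), we must show that the total slack is at least $\lambda_N$. We follow the algorithm while its unresolved positive pools remain small and disjoint. At its first departure from this pattern, we find enough slack to finish.

### B. Formal Description

**Theorem 6.** *Pairwise testing minimizes the expected number of tests among all zero-error adaptive algorithms, for every $N$, if and only if*
$$1-\frac1{\sqrt2}\le p\le\frac{3-\sqrt5}2.$$
*On this interval, the minimum equals*
$$\frac{2-q^2}{1+q}\,N+\frac{q^2+q-1}{(1+q)^2}\big(1-(-q)^N\big).$$

Call a node *simple* if the configurations reaching it have the following description.

- Some items have a determined status.
- The other items split into $f$ *free* items and disjoint *clauses* of size two or three.
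- The only constraint on these items is that every clause contains a defective.

At a simple node, the clauses and the free items are conditionally independent. Put $Z_k=u^k-1$. A clause of size $k$ has a given non-empty set $A$ of defectives with probability $z^{|A|}/Z_k$. Note that $Z_2\kappa=\sigma z$ and $Z_3=Z_2+zu^2$.

Let $L(\nu)$ be the total slack in the subtree rooted at $\nu$, divided by the probability of reaching $\nu$.

**Lemma 7.** *Let $1-1/\sqrt2\le p\le p_U$, and let $\nu$ be a simple node of a zero-error algorithm. Then $L(\nu)\ge\kappa$ if $\nu$ has a clause, and $L(\nu)\ge\lambda_f$ if it has none.*

### C. Performance Analysis

We prove Lemma 7 by induction from the leaves. A simple leaf has no clause and has $f=0$, and $\lambda_0=0$.

Let $\nu$ be a simple internal node with pool $X$ of size $m$. By our normalization, $X$ contains no determined item and no entire clause. We use the following facts from Appendix B:
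$$\sigma<0.172,\qquad \kappa<0.072,\qquad z-\sigma u=\sigma+u^2-2\ge\sigma,\tag{7}$$
$$g(3)=uz^2-\sigma\ge\kappa,\qquad uz^2\ge\sigma(2-zu),\qquad g(m)q^m>0.12\ \ (m\ge4).\tag{8}$$

Rule 4 is never used for a zero-error algorithm. So every secondary visit not charged by Rule 1 has an uncharged fraction of at least
$$\theta=1-\sigma/z-\sigma.$$
By (7), $z\theta=\sigma+u^2-2\ge\sigma$.

*a) Nodes with a clause:*

**Case 1: $X$ consists of free items.** If $m\le3$, both children are simple and have a clause, so induction applies. If $m\ge4$, then $L(\nu)\ge g(m)q^m>\kappa$.

**Case 2: $X=\{a\}$, where $a$ lies in a clause $C$.** Both children are simple. If there is another clause, induction applies. Suppose there is not.

If $|C|=2$, induction gives
$$L(\nu)\ge\frac{u\lambda_{f+1}+\lambda_f}{u+1}=\kappa.$$

Let $C=\{a,b,b'\}$. A negative visit is charged only if its configuration is $G+b$ or $G+b'$ with $G\cap C=\emptyset$. By (U1), at most one of these two is charged for each $G$. So the uncharged negative visits have conditional probability at least $(z+z^2)/Z_3$. By induction,
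$$Z_3L(\nu)\ge\sigma zu+Z_2\kappa+zu^2\lambda_{f+2}.\tag{9}$$
Since $\sigma\ge u\kappa$, the right side is at least $Z_3\kappa$.

**Case 3: $X$ contains two items $a,a'$ of a clause $C$.** Then $|C|=3$. Pair each visit having $H\cap C=\{a\}$ with the visit $(H-a+a',\nu)$.

Both visits are secondary. They have the same set $H\setminus X$, and the same number of defectives in $X$. By (U1), at least one of them is charged by neither Rule 1 nor Rule 2. Hence
$$L(\nu)\ge\frac{(1-\sigma)z}{Z_3}=\frac{1-\sigma}{u^2+u+1}>0.15>\kappa.\tag{10}$$

In the remaining cases $m\ge2$, the pool meets every clause in at most one item, and $X\cap C=\{a\}$ for some clause $C$. The negative child is then simple. Let $t$ be the conditional probability that $X-a$ contains no defective.

Consider the visits with $H\cap C=\{a\}$ that have a second defective in $X$. They are secondary, and have conditional probability $(1-t)z/Z_{|C|}$. Rule 1 does not charge them, and Rule 3 charges a fraction at most $\sigma$.

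A charge on one of them under Rule 2 equals $\sigma w(G+a)$, where $G=H\setminus X$ and $G+a$ reaches $\nu$. There is at most one such charge for each $G$, so their conditional total is at most $\sigma tz/Z_{|C|}$. Therefore
$$\frac{s_\nu}{\Pr(\nu\text{ is reached})}\ge\frac{z}{Z_{|C|}}\,(1-t-\sigma).\tag{11}$$

**Case 4: $X-a$ is not a single free item.** An item in a clause is good with probability at most $Z_2/Z_3<0.55$. Two free items are both good with probability $q^2\le1/2$. So $t<0.55$.

If $|C|=2$, then (11) gives $L(\nu)\ge(0.45-\sigma)/(u+1)\ge\kappa$.

If $|C|=3$, the negative child has a clause and has conditional probability $tZ_2/Z_3$. Adding its contribution to (11) gives
$$L(\nu)\ge\frac{(1-t)(1-\sigma)}{u^2+u+1}\ge\frac{2\sigma}{2(u+1)}=\kappa.$$
Here we used $0.45(1-\sigma)>2\sigma$ and $u^2\le u+1$.

**Case 5: $X=\{a,e\}$, where $e$ is free.** Let $\mathcal H$ be the set of configurations that reach $\nu$ and satisfy $H\cap(C+e)=\{a\}$. Let $W$ be their total weight. Then:

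- $\nu$ is reached with probability $WuZ_{|C|}/z$;
- its negative child is reached with probability $WZ_{|C|-1}/z$;
- by (11) with $t=q$, we have $s_\nu\ge(\sigma+u^2-2)W$.

We need a little more slack from below the positive child.

*Claim. The subtree of the positive child has total slack at least $(|C|-1)\,p\sigma W$. If $|C|=2$ and every item outside $C+e$ is determined at $\nu$, its slack is at least $\sigma W$.*

*Proof of the claim.* Every configuration in this subtree meets both $C$ and $\{a,e\}$. For $b\in C-a$ and $H\in\mathcal H$, put
$$H^b=H-a+b+e.$$
This configuration has weight $z\,w(H)$ and also reaches the positive child.

The algorithm separates $H$ from $H^b$. So the path of $H$ has a first node $\mu$ after $\nu$ whose pool meets $\{a,b,e\}$, and $H^b$ reaches $\mu$ too. Let $W_\mu$ be the weight of the members of $\mathcal H$ that reach $\mu$. For each fixed $b$, the weights $W_\mu$ of these first nodes sum to $W$.

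It therefore suffices to assign slack $p\sigma W_\mu$ at $\mu$ to each pair $(b,\mu)$, without using any slack twice. Since $2p<1$, an amount $\sigma W_\mu$ can serve both choices of $b$. Write $Y=X_\mu$, and use the first case below that applies.

(i) *$a\in Y$.* The visits $(H,\mu)$ are secondary. A charge under Rule 1 would require a sibling $H-a+x$, with $x\ne a$, to reach $\mu$. No such configuration meets both $C$ and $\{a,e\}$. So these visits supply $\theta W_\mu\ge\sigma W_\mu$.

(ii) *$Y=\{v\}$ with $v\in\{b,e\}$.* The visits $(H,\mu)$ are negative. Suppose that one is charged, through a record $(H-x,\tau,\mu,v,x)$. Since $v\in X_\tau$, the node $\tau$ is $\nu$ or an ancestor of $\nu$. So $H-x$ does not reach the positive child of $\nu$, while $H-x+v$ does.

At that child, the constraints on $C+e$ are separate from those on the other items. This forces $x=a$. But $H-a+v$ does not meet both $C$ and $\{a,e\}$, a contradiction. So these visits are uncharged, and supply $\sigma W_\mu$.

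(iii) *$Y$ contains an item $y\notin C+e$.* By monotonicity, the configurations $H$ containing $y$ account for weight at least $pW_\mu$. For them, $(H^b,\mu)$ is secondary and has at least two defectives in its pool. These visits supply $\theta z\,pW_\mu\ge p\sigma W_\mu$.

(iv) *$Y\supseteq\{b,e\}$.* All the visits $(H^b,\mu)$ are secondary with two defectives in the pool. They supply $\theta zW_\mu\ge\sigma W_\mu$.

(v) *$C=\{a,b,b'\}$ and $Y=\{e,b'\}$.* The visits $(H^b+b',\mu)$ are secondary with two defectives in the pool. They supply $\theta z^2W_\mu\ge p\sigma W_\mu$. If $b'$ also uses $\mu$, it does so through (iv), with different visits.

(vi) *$C=\{a,b,b'\}$ and $Y=\{b,b'\}$.* Since $b'$ lies in no earlier negative pool, $H^{b'}$ also reaches $\mu$. The visits $(H^b,\mu)$ and $(H^{b'},\mu)$ are secondary, have one defective in the pool, and agree outside it. By (U1), one of them is uncharged. This supplies $zW_\mu\ge\sigma W_\mu$.

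In (iii)–(v), different choices of $b$ use different visits. In the other cases, the supply is enough for both choices. This proves the first assertion. Under the hypothesis of the second assertion, only (i), (ii) and (iv) can occur. ∎

We now finish Case 5. Suppose that $|C|=3$. The negative child has a clause, so its subtree has slack at least $\kappa WZ_2/z=\sigma W$. In total,
$$u(u^2+u+1)\,L(\nu)\ge\sigma(2+2p)+(u^2-2).$$
Expanding with $\sigma=(1+u)\kappa$ and $p=1-1/u$ gives
$$u(u^2+u+1)\,\kappa=\sigma(2+2p)+\kappa(u+1-q)(u^2-2).$$
Since $\kappa(u+1-q)<1$ and $u^2\ge2$, we get $L(\nu)\ge\kappa$.

Suppose that $|C|=2$. We need total slack $\kappa u(u+1)W=\sigma uW$.

- If every item outside $C+e$ is determined, the total is at least $2\sigma W$, which suffices.
- Otherwise the negative child has a clause or a free item. By induction, its value of $L$ is at least $\lambda_2=\sigma pq$. The total is then at least $\sigma(1+p+pq)W$. This suffices because $u=1+p+pz$ and $z\le q$.

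*b) Nodes without a clause:*

If $m=1$, no negative visit is charged. Indeed, the status of a free item $a$ does not affect whether a configuration reaches $\nu$, whereas a record requires that $G+a$ reach $\nu$ and $G$ not. So $L(\nu)\ge\sigma q=\lambda_1\ge\lambda_f$.

If $m=2$, induction gives $L(\nu)\ge q^2\lambda_{f-2}+(1-q^2)\kappa=\lambda_f$.

If $m\ge4$, then $f\ge4$, and $L(\nu)>0.12>\kappa(1+q^5)\ge\lambda_f$.

If $m=3$, induction gives
$$L(\nu)\ge g(3)q^3+q^3\lambda_{f-3}+(1-q^3)\kappa=g(3)q^3+\kappa\big(1+(-q)^f\big).$$
This is at least $\lambda_f$ for even $f$. It is also at least $\lambda_f$ for odd $f\ge5$, since $g(3)\ge\kappa\ge2\kappa q^2$.

It remains to treat $m=f=3$. The positive child $\nu^+$ has one clause of size three and no free item, so it falls under Case 2 or Case 3. In Case 2, (9) gives $Z_3L(\nu^+)\ge2\sigma zu$. In Case 3, (10) gives the same bound, since $1-\sigma>2\sigma u$. By (8),
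$$u^3L(\nu)\ge uz^2-\sigma+2\sigma zu\ge\sigma(1+zu)=u^3\lambda_3.$$
This completes the proof of Lemma 7. ∎

*c) Proof of Theorem 6:* The root is simple, with $N$ free items and no clause. On the stated interval, (6) and Lemma 7 give $\mathbf E[M]\ge RN+\lambda_N=M_N$. The displayed formula is (5).

The interval cannot be enlarged, as is already seen with nested algorithms [10]. If $p>p_U$, then $M_2=3-q-q^2>2$.

If $p<1-1/\sqrt2$, take $N=3$ and test all three items together. If the outcome is positive, test them one at a time until a defective is found or the third is inferred to be defective. Finish the remaining items by pairwise testing. The expected number of tests is
$$1+(1-q^3)+pM_2+q(1-q^2)+qp=M_3+q(1-2q^2)<M_3.\qquad∎$$

## VI. Conclusion

We have determined the optimal number of adaptive tests per item for every prevalence $p\ge p_0\approx0.2755$, with or without small errors. On the interval $[1-1/\sqrt2,\,p_U]$, we have also identified an exactly optimal algorithm for every population size. Its decoding time is linear in the number of tests.

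Two questions remain open. The prevalence at which pairs cease to be asymptotically optimal lies between about $0.2451$ and $p_0$, and we have not located it. Our argument also uses the fact that a negative test clears its pool, so it does not give the optimal constant under the bit-flip noise of [4].

## Appendix

### A. Proof of (1)

The function $g$ is convex in $m$, and $g(1)=u-c=\sigma$.

If $p\ge p_U$, then $\sigma=0$ and $g(2)=u^2-u-1\ge0$. So (1) holds.

Let $p_0\le p\le p_U$. Then
$$\sigma=\frac{1+u-u^2}{1+u},$$
which decreases in $u$. This formula gives $z(1+\sigma)=2c-u^2$, and hence
$$g(m)=u^m-u^2-(m-2)(u^2-c).$$
In particular,
$$g(2)=0,\qquad g(3)=uz^2-\sigma=\frac{u^4-u^3-1}{u+1}.$$
The condition $p\ge p_0$ says that $u^4\ge u^3+1$. So $g(3)\ge0$, and convexity gives $g(m)\ge0$ for all $m\ge2$. The same condition implies $u>1.38$. Therefore $\sigma<0.2$, $\sigma/z<0.53$ and $1/p<3.7$.

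### B. Proof of (7) and (8)

Here $\sqrt2\le u\le(1+\sqrt5)/2$. The identity in (7) follows from $\sigma(1+u)=1+u-u^2$. At $u=\sqrt2$ we have
$$\sigma=3-2\sqrt2<0.172,\qquad g(3)=\kappa=5\sqrt2-7<0.072,\qquad uz^2=\sigma(2-zu).$$
As $u$ grows, $uz^2$ and $g(3)$ increase, while $\sigma$, $\kappa$ and the positive quantity $2-zu$ decrease. This proves everything except the last inequality in (8).

For $m\ge2$,
$$g(m+1)-u\,g(m)=g(3)+(m-2)z(u^2-c)\ge0.$$
So $g(m)q^m$ is non-decreasing for $m\ge2$. Finally, $R=1-\sigma q>0.878$, and therefore
$$g(4)q^4=1-3q^2+2Rq^3\ge1-3q^2+1.756\,q^3.$$
The right side decreases on $(0,1)$ and exceeds $0.12$ at $q=1/\sqrt2$.
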